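# Bisimulation on Stochastic Automata: Where Decidability Ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic automata combine nondeterminism with randomly set clocks. Hermanns, Krčál and Křetínský equipped them with a bisimulation on distributions, decided it for deterministic automata with exponential clocks, and asked for wider decidable classes. We show that this bisimilarity becomes undecidable once nondeterminism is admitted, already for nine exponential clocks of rate one. So does every relation between Segala–Lynch bisimilarity with combined transitions and equality of maximal reachability probabilities. For the two bisimilarities, the exponential distribution can be replaced by any atomless one. In contrast, bisimilarity without combined transitions is EXPTIME-complete for a class of clocks that includes exponential and Erlang clocks, and it is decidable in polynomial time when the number of clocks is fixed.

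## 1 Introduction

A *stochastic automaton* (SA) is a finite graph whose edges are triggered by the expiry of randomly set clocks [2]. If several edges are triggered together, one is chosen nondeterministically. The semantics has uncountably many states, so it is not evident that any behavioural equivalence can be decided on it.

There are three natural bisimilarities to consider. *Strong* bisimilarity relates states and answers each transition by one transition [3,4]. *Combined* bisimilarity allows the answer to be a convex combination of transitions [3]. *Distribution* bisimilarity relates distributions over states. Hermanns, Krčál and Křetínský [1] introduced the last of these in order to identify an automaton that keeps an exponential clock running with one that resamples it. They gave an algorithm for deterministic SA with exponential clocks and raised the question of wider decidable classes.

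One might expect nondeterminism to be harmless, since all three relations are decidable for finite nondeterministic systems [1,5,6]. The following example shows what changes. Four clocks are running, with remaining times $c_1,\dots,c_4$. A location offers three branches. Each branch samples two fresh clocks $y,z$ of rate one and then waits for the four running clocks.

| branch | can succeed if | probability |
|---|---|---|
| first | $y\le c_1$ or $z\le c_2$ | $1-\mathrm e^{-(c_1+c_2)}$ |
| second | $y\le c_3$ or $z\le c_4$ | $1-\mathrm e^{-(c_3+c_4)}$ |
| third | never | $0$ |

The branches can be built so that they look alike in every other respect. The first is then a convex combination of the other two exactly if $c_1+c_2\le c_3+c_4$. The automaton has no guards and no arithmetic, yet the question whether a branch is redundant compares sums of clock values. We turn this observation into a simulation of counter machines. We also show that the phenomenon disappears when convex combinations are forbidden.

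**Contributions.**

- Distribution bisimilarity is undecidable for SA with nine exponential clocks of rate one. So is every relation between combined bisimilarity and equality of maximal reachability probabilities (Theorem 1).
- Combined and distribution bisimilarity remain undecidable for every other atomless clock distribution (Theorem 2). For exponential clocks, distribution bisimilarity is $\Pi^0_1$-complete (Theorem 3).
- Strong bisimilarity is EXPTIME-complete for nondeterministic SA whose densities are exponential polynomials on $(0,\infty)$ (Theorem 4). On the automata of Theorem 1 it is decidable in polynomial time.

Proofs omitted from the main text are given in the appendix.

## 2 Bisimulations on stochastic automata

**Definition 1.** An SA $\mathcal S=(Q,C,\mathit{Act},E,\kappa,F)$ has finite sets of locations $Q$, clocks $C$ and actions $\mathit{Act}$, and edges $E\subseteq Q\times \mathit{Act}\times 2^C\times Q$. The clocks in $\kappa(q)\subseteq C$ are sampled on entering $q$, and $F(c)$ is the distribution of clock $c$.

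We use the semantics of [1]. The state space is $S=Q\times[0,\infty)^C$. We stop expired clocks at $0$, whereas [1] lets them become negative; this has no effect on behaviour. Write $\langle q,\xi\rangle$ for the distribution obtained from $(q,\xi)$ by sampling the clocks of $\kappa(q)$ independently. A location $q$ is identified with $\langle q,0\rangle$.

In a state $(q,\xi)$, an edge $(q,a,X,q')$ has *enabling time* $\max_{c\in X}\xi(c)$. We say that it *waits for* $X$. If $X=\emptyset$, it is *immediate* and its enabling time is $0$. The least enabling time $\delta$ is the *idling time*, and the edges attaining it are *available*. An available edge has label $(a,\delta)$ and leads to $\langle q',\xi-\delta\rangle$, where subtraction stops at $0$.

Let $\tau_\ell(s)$ be the finite set of distributions so obtained from $s$ with label $\ell$. For a Borel set $A$ of labels, put $\tau_A(s)=\bigcup_{\ell\in A}\tau_\ell(s)$ and $S_A=\{s:\tau_A(s)\ne\emptyset\}$. Write $\mu\xrightarrow{A}\mu'$ if $\mu(S_A)>0$ and
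$$\mu'=\frac1{\mu(S_A)}\int_{S_A}\nu_s\,\mu(ds)$$
for a Borel choice of $\nu_s$ in the convex hull of $\tau_A(s)$. Mixing different labels of $A$ follows the algorithm and the appendix of [1]. This convention is immaterial for Theorem 1, where no state has two labels.

For an equivalence $R$ on $S$, write $\mu\,R\,\nu$ if $\mu$ and $\nu$ agree on all Borel unions of $R$-classes.

**Definition 2.**

1. An equivalence $R$ on $S$ is a *strong bisimulation* if $s\,R\,s'$ and $\mu\in\tau_\ell(s)$ imply $\mu\,R\,\mu'$ for some $\mu'\in\tau_\ell(s')$.
2. It is a *combined bisimulation* if the same holds with $\mu'$ in the convex hull of $\tau_\ell(s')$.
3. A symmetric relation $R$ on distributions is a *distribution bisimulation* [1] if, for all $\mu\,R\,\nu$ and all Borel $A$, we have $\mu(S_A)=\nu(S_A)$ and every $\mu\xrightarrow A\mu'$ is matched by some $\nu\xrightarrow A\nu'$ with $\mu'\,R\,\nu'$.

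We write $\mu\simeq\nu$, $\mu\approx\nu$ and $\mu\sim\nu$, respectively, if $\mu\,R\,\nu$ for some such $R$.

For a bounded Borel function $g$ on $S$, define
$$B_Ag(s)=\max_{\mu\in\tau_A(s)}\int g\,d\mu\quad(s\in S_A),\qquad B_Ag(s)=0\quad(s\notin S_A).$$
We write $B_a$ when $A=\{a\}\times[0,\infty)$. The *observables* form the least linear space that contains the constant $1$ and is closed under all $B_A$. They are the continuous counterpart of the bisimulation matrices of [1].

**Lemma 1.** *We have $\mu\sim\nu$ iff $\int g\,d\mu=\int g\,d\nu$ for every observable $g$. Moreover, ${\simeq}\subseteq{\approx}\subseteq{\sim}$.*

**Example 1.** Call an SA *plain* if its actions are $a$ and $\checkmark$ and no location has outgoing edges with both. Put
$$V_0=0,\qquad V_{n+1}=B_\checkmark 1+B_aV_n,\qquad \mathrm{val}(\mu)=\sup_n\int V_n\,d\mu .$$
Then $\mathrm{val}(\mu)$ is the maximal probability of eventually performing $\checkmark$. By Lemma 1, all three bisimilarities preserve it.

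We establish bisimilarity by means of normal forms. Write $h_*\mu$ for the image of $\mu$ under a map $h$, and $\ker h$ for the relation $h(s)=h(s')$. A Borel map $h$ from $S$ to a standard Borel space is an *abstraction* if $h(s)=h(s')$ implies, for every $\ell$, that $h_*\tau_\ell(s)$ and $h_*\tau_\ell(s')$ have the same convex hull. It is a *strong abstraction* if these sets are equal.

**Lemma 2.** *For a Borel map $h$ between standard Borel spaces, $h_*\mu=h_*\nu$ iff $\mu\,(\ker h)\,\nu$. Hence $h_*\mu=h_*\nu$ implies $\mu\approx\nu$ if $h$ is an abstraction, and $\mu\simeq\nu$ if $h$ is a strong abstraction.*

## 3 Undecidability

**Theorem 1.** *From a two-counter machine one can compute a plain SA with nine clocks, all exponential with rate $1$, and two locations $p,q$ such that:*

1. *if the machine does not halt, then $p\approx q$;*
2. *if the machine halts, then $\mathrm{val}(p)>\mathrm{val}(q)$.*

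*The runs of this automaton are almost surely finite, however nondeterminism is resolved.*

Halting of two-counter machines started with zero counters is $\Sigma^0_1$-complete [18]. Thus every relation that contains $\approx$ and preserves $\mathrm{val}$ on plain automata is $\Pi^0_1$-hard. Such a relation is undecidable and has no sound and complete effective proof system. This applies to $\approx$ and to $\sim$.

The reduction goes through a small programming language.

### 3.1 Programs with strict tests

A *program* has a finite set $P$ of real-valued registers and finitely many lines. The table defines inductively when a line accepts a valuation $\xi\in\mathbb R^P$. Here $l,m$ are lines, and the registers within one test are distinct.

| line | accepts $\xi$ if |
|---|---|
| pick $X$; $m$ | $m$ accepts some valuation that agrees with $\xi$ outside $X\subseteq P$ |
| $l$ or $m$ | one of $l,m$ accepts $\xi$ |
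| $l$ and $m$ | both accept $\xi$ |
| $c>d$ (order test) | $\xi(c)>\xi(d)$ |
| $c_1+c_2>c_3+c_4$ (sum test) | $\xi(c_1)+\xi(c_2)>\xi(c_3)+\xi(c_4)$ |

Acceptance is therefore witnessed by a finite tree. Let $W_k$ be the set of valuations accepted by line $k$. By induction on the height of trees, $W_k$ is open and invariant under adding the same real number to all registers. The first line $k_0$ always picks all registers, and the program *accepts* if $W_{k_0}\neq\emptyset$.

Strict tests cannot copy a number exactly. They can maintain a lower and an upper bound for it, and this is enough for integers.

**Lemma 3.** *From a two-counter machine one can compute a program with seven registers that accepts iff the machine halts. Every cycle of the program contains an and-line or an or-line, and one register is picked only at the start.*

### 3.2 From programs to automata

Given a program, we build an SA with clocks $P\cup\{y,z\}$, all exponential with rate $1$. Every edge has action $a$ unless stated otherwise. There is a location $\mathit{stop}$ without outgoing edges, and there are three further kinds of locations.

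**Probes.** For a test line $k$, let $U_k=\{c\}$ if $k$ is $c>d$, and $U_k=\{c_1,\dots,c_4\}$ if $k$ is a sum test. A probe location is a triple $(k,U,\Phi)$ with $U\subseteq U_k$. Here $\Phi$ is either the symbol $\top$ or one of the sets of pairs of clocks listed for $k$ in the table below. For every $c\in U$, this location has

- edges waiting for $\{c\}$ to $(k,U\setminus\{c\},\Phi)$ and to $(k,U\setminus\{c\},\emptyset)$;
- if $\Phi\ne\top$, for each $(w,c)\in\Phi$ an edge waiting for $\{w,c\}$ to $(k,U\setminus\{c\},\top)$.

The location $(k,\emptyset,\top)$ has an immediate $\checkmark$-edge to $\mathit{stop}$. The locations $\mathrm{probe}(\Phi)=(k,U_k,\Phi)$ sample $y$ and $z$. Other probe locations sample nothing.

**Main locations.** Each line $k$ has two locations $k^+$ and $k^-$. Both sample $y,z$, and also $X$ if the line picks $X$. Their edges are immediate and have the following targets, where $\Phi_{12}=\{(y,c_1),(z,c_2)\}$ and $\Phi_{34}=\{(y,c_3),(z,c_4)\}$.

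| line $k$ | targets from $k^+$ | targets from $k^-$ |
|---|---|---|
| pick $X$; $m$ | $m^+$ | $m^-$ |
| $l$ or $m$ | $[l^+,m^+]$ | $[l^-,m^-]$ |
| $l$ and $m$ | $[l^+,m^+]$, $[l^-,m^-]$ | $[l^+,m^-]$, $[l^-,m^+]$ |
| $c>d$ | $\mathrm{probe}(\{(d,c)\})$ | $\mathrm{probe}(\emptyset)$ |
| sum test | $\mathrm{probe}(\Phi_{12})$, $\mathrm{probe}(\Phi_{34})$, $\mathrm{probe}(\emptyset)$ | $\mathrm{probe}(\Phi_{34})$, $\mathrm{probe}(\emptyset)$ |

**Coins.** For main locations $p,p'$, the location $[p,p']$ samples $y,z$. It has an edge waiting for $\{y\}$ to $p$, one waiting for $\{z\}$ to $p'$, and for each $c\in P$ one waiting for $\{c\}$ to $\mathit{stop}$.

The automaton is plain and has polynomial size. The two copies of a line behave alike on valuations that the line does not accept. An accepting tree, on the other hand, gives the positive copy a strict advantage.

**Lemma 4.** *If the program does not accept, then $k_0^+\approx k_0^-$. If in addition it has no sum tests, then $k_0^+\simeq k_0^-$.*

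**Lemma 5.** *If the program accepts, then $\mathrm{val}(k_0^+)>\mathrm{val}(k_0^-)$.*

*Proof of Theorem 1.* Apply Lemmas 4 and 5 to the program of Lemma 3. For the last claim, note that every cycle of the automaton contains a coin location. The times $\min(y,z)$ sampled at successive coins are independent and exponential with rate $2$. Their sum almost surely exceeds the initial value of the register that is never picked again, so only finitely many coins are passed. ∎

### 3.3 Other distributions and the degree of undecidability

The construction uses the exponential distribution to make sum tests insensitive to the time spent at coins. Replacing each coin by a choice between two actions removes this need.

**Theorem 2.** *Fix any atomless distribution $F$ on $[0,\infty)$. Both $\approx$ and $\sim$ are $\Pi^0_1$-hard for locations of SA with nine clocks, all distributed according to $F$.*

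Lemma 1 yields a matching upper bound for exponential clocks.

**Theorem 3.** *Distribution bisimilarity of locations is $\Pi^0_1$-complete for SA with exponential clocks of rational rates.*

## 4 An algorithm for strong bisimilarity

In this section each clock has a density of the form $\sum_j a_jt^{k_j}\mathrm e^{-\lambda_jt}$ on the whole of $(0,\infty)$. The numbers $a_j$ and $\lambda_j>0$ are rational, and the $k_j\in\mathbb N$ are given in unary. This covers exponential, Erlang and hyperexponential distributions with rational parameters. Nondeterminism is unrestricted.

**Theorem 4.** *For such an automaton $\mathcal S$ and locations $p,q$, one can decide $p\simeq q$ in time $|\mathcal S|^{O(|C|)}$. The problem is EXPTIME-complete, and it is hard already when all clocks are exponential with rate $1$.*

The difficulty is that behaviour could conceivably depend on a quantity such as $c_1+c_2$ without revealing $c_1$ or $c_2$. We show that, outside a null set, this does not happen. The class of a state is given by a finite piece of data and the exact values of some of its clocks.

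### 4.1 Regions and views

An *expolynomial* in $t=(t_1,\dots,t_m)$ is a rational linear combination of monomials $t_1^{k_1}\cdots t_m^{k_m}\mathrm e^{\lambda\cdot t}$ with $k_i\in\mathbb N$ and $\lambda\in\mathbb Q^m$. A tuple is *generic* if no nonzero expolynomial vanishes at it. A state is generic if the tuple of its positive clock values is generic. These values are then distinct.

Let $\Delta_m=\{t:0<t_1<\dots<t_m\}$. A *region* $r=(q,c_1\dots c_m)$ is a location with a list of distinct clocks. It contains the states in location $q$ where $(c_1,\dots,c_m)$ has a value in $\Delta_m$ and all other clocks are $0$.

An *entry* is a region $\varepsilon=(q,c_1\dots c_m)$ with no $c_i$ in $\kappa(q)$. We call the $c_i$ its *retained* clocks. Let $\varepsilon\langle t\rangle$ be the distribution on entering $q$ with retained values $t\in\Delta_m$. The regions obtained by inserting the clocks of $\kappa(q)$ into the list are the *completions* of $\varepsilon$. Since the densities are positive almost everywhere, each completion has positive probability for every $t$.

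**Definition 3.** A *view* $\pi$ gives each region a colour and declares each of its listed clocks *visible* or *hidden*. Regions of the same colour must have equally many visible clocks. For a state $s$ in a region, $\pi(s)$ consists of the colour and the increasing tuple of visible values.

The view is *coherent* if the following holds. Suppose $r'$ arises from $r$ by swapping two neighbouring clocks $c,d$, where $c$ is hidden in both regions and $d$ is hidden in $r$. Then $r$ and $r'$ have the same colour and the same visible clocks.

Fix a view $\pi$, and put $M_\varepsilon(t)=\pi_*\,\varepsilon\langle t\rangle$.

**Lemma 6.** *Let $u$ range over $\Delta_n$ with $n\le 2|C|$, and let $t,t'$ be the subtuples of $u$ at two fixed sets of positions. If $M_\varepsilon(t)=M_{\varepsilon'}(t')$ holds for one generic $u$, it holds for all $u$. Whether it does is decidable in time $|\mathcal S|^{O(|C|)}$.*

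Let $J(\varepsilon)$ be the set of retained clocks $c_i$ such that changing $t_i$ alone, within $\Delta_m$, can change $M_\varepsilon(t)$. The fibres of the projection $t\mapsto t_{J(\varepsilon)}$ are open and convex in the remaining coordinates. Hence
$$M_\varepsilon(t)=N_\varepsilon\big(t_{J(\varepsilon)}\big)$$
for a function $N_\varepsilon$ on $\Delta_{|J(\varepsilon)|}$. Lemma 6 lets us compute $J(\varepsilon)$ and decide whether $N_\varepsilon=N_{\varepsilon'}$.

The next lemma is the central step. It says that a successor distribution reveals every clock value on which it depends.

**Lemma 7.** *Let $\pi$ be coherent.*

1. *A retained clock that is visible in some completion of $\varepsilon$ belongs to $J(\varepsilon)$.*
2. *If $t$ and $t'$ are each generic and $M_\varepsilon(t)=M_{\varepsilon'}(t')$, then $t_{J(\varepsilon)}=t'_{J(\varepsilon')}$ and $N_\varepsilon=N_{\varepsilon'}$.*

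### 4.2 Refinement

A region determines its available edges. If the idling time is positive, it also determines the *trigger*, the clock whose value is the idling time. For each available edge $e$, it determines the entry $\varepsilon_e$ whose retained clocks are those that neither expire nor are resampled.

Define the *refined view* $\pi'$ as follows. The visible clocks of a region are its trigger, if any, and the members of all sets $J(\varepsilon_e)$. Number them in increasing order. The colour records how many there are, the number of the trigger ($0$ if there is none), and the set
$$\big\{\big(\text{action of }e,\ N_{\varepsilon_e},\ \text{numbers of the clocks in }J(\varepsilon_e)\big): e\text{ available}\big\}.$$

**Lemma 8.** *If $\pi$ is coherent, so is $\pi'$. Moreover, generic states $s,s'$ then satisfy $\pi'(s)=\pi'(s')$ iff $\pi_*\tau_\ell(s)=\pi_*\tau_\ell(s')$ for all $\ell$.*

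> **Algorithm 1.** *Input:* $\mathcal S$ and locations $p,q$.
>
> 1. Let $\pi$ have one colour and no visible clocks.
> 2. Replace $\pi$ by $\pi'$ until neither the visible clocks nor the partition of regions into colours changes.
> 3. Answer yes iff $\pi_*\langle p,0\rangle=\pi_*\langle q,0\rangle$.

**Lemma 9.** *If there are $\rho$ regions, Algorithm 1 stops after at most $\rho\,(|C|+1)$ rounds. It answers yes iff $p\simeq q$.*

*Proof of Theorem 4.* We have $\rho\le 3|Q|\,|C|!$. Each round makes a number of calls to Lemma 6 that is polynomial in $\rho$ and $|\mathcal S|$. Step 3 is one more call, for entries without retained clocks. This gives the upper bound.

For hardness we use the EXPTIME-complete acceptance problem for alternating linear-space machines with binary tape alphabet [19]. Take a register $c_0$ and a register $c_i$ for each cell $i$. The tests $c_i>c_0$ and $c_0>c_i$ express that cell $i$ holds $1$ and $0$, respectively.

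- To write a bit, pick $c_i$ and conjoin the corresponding test with the continuation.
- To read a bit, take the disjunction of the two tests, each conjoined with its continuation.
- Existential and universal branching become or-lines and and-lines.
- Acceptance is the disjunction of the two tests for cell $1$, and rejection is their conjunction.

The lines record the control state and head position, and the program starts by writing the initial tape. It has polynomial size, has no sum tests, and accepts iff the machine does. By Lemmas 1, 4 and 5, this happens iff $k_0^+\not\simeq k_0^-$. ∎

## 5 Related work and discussion

The closest work is [1], which decides $\sim$ for deterministic SA with exponential clocks. Theorem 1 shows that determinism cannot be dropped there. That paper also conjectures decidability for deterministic SA with expolynomial distributions, a question we do not address. To our knowledge, none of the three bisimilarities was previously known to be decidable or undecidable on nondeterministic SA.

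For finite probabilistic automata, strong and combined bisimilarity are decidable in polynomial time [5,6]. Fijalkow, Kiefer and Shirmohammadi [7] place distribution bisimilarity of finite labelled Markov decision processes in coNP and prove trace refinement undecidable. Undiscounted approximate distribution bisimilarity is also undecidable [8]. These undecidability results concern finite systems, on which the exact bisimilarities are decidable. Timed bisimilarity is decidable for timed automata [9] and for probabilistic timed automata [10], whose transition probabilities do not vary continuously with the clocks.

Several ingredients of our proofs have precedents. Additive clock constraints make reachability in timed automata undecidable [11,12], and undecidability that tolerates imprecision was studied in [13]. In our setting the constraints are absent from the model and are produced by the equivalence. The and-gadget is a form of Defender's forcing [15]; similar Boolean gadgets for probabilistic bisimilarity appear in [16]. Treating a whole interval of equivalences by one reduction follows Jančar's approach to Petri nets [14]. Algorithm 1 combines partition refinement with regions [11] and symbolic integration of densities, as used in [17]. The new step there is Lemma 7.

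As in [1], our states contain the remaining clock values, so choices may depend on them. The reduction uses this. Classes of schedulers that cannot see these values are compared in [20], and our theorems make no claim about the equivalences they induce.

## 6 Conclusion

For nondeterministic stochastic automata with exponential clocks, convex combination of transitions separates the decidable bisimilarity from the undecidable ones. With nine clocks, strong bisimilarity is decidable in polynomial time, while every relation from combined bisimilarity to equality of maximal reachability probabilities is undecidable. We leave open the least number of clocks needed for undecidability, and whether Theorem 4 extends to densities that are only piecewise expolynomial.

## A Proofs from Section 2

**Proof of Lemma 1.** Choosing in every state the first edge that attains the maximum shows that, if $\mu(S_A)>0$,
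$$\int B_Ag\,d\mu=\mu(S_A)\cdot\max\Big\{\int g\,d\mu':\mu\xrightarrow A\mu'\Big\}.$$
Hence, if $g$ has equal integrals on all pairs related by $\sim$, so does $B_Ag$. This proves one direction by induction on observables.

For the converse, we show that agreement on all observables is a distribution bisimulation. Let $\mu,\nu$ agree. The observable $B_A1$ gives $\mu(S_A)=\nu(S_A)$. Let $\mu\xrightarrow A\mu'$.

Consider the families $\sigma=(\sigma_e)_{e\in E}$ of nonnegative functions in $L^\infty(\nu)$ such that $\sum_e\sigma_e=1_{S_A}$ and $\sigma_e$ vanishes wherever $e$ is not available with a label in $A$. They form a convex, weak\* compact set. Each $\sigma$ defines a step $\nu\xrightarrow A\nu_\sigma$, and $\sigma\mapsto\int g\,d\nu_\sigma$ is affine and weak\* continuous. So the vectors $(\int g\,d\nu_\sigma)_g$, indexed by observables, form a compact convex set in the product topology.

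Suppose the vector of $\mu'$ lies outside this set. By the Hahn–Banach theorem, a continuous linear functional strictly separates them. It involves finitely many coordinates, so there is an observable $g$ with $\int g\,d\mu'>\max_\sigma\int g\,d\nu_\sigma$. Then $\int B_Ag\,d\mu>\int B_Ag\,d\nu$, a contradiction. Thus some $\nu_\sigma$ agrees with $\mu'$.

The inclusion ${\simeq}\subseteq{\approx}$ is immediate. Finally, let $R$ be a combined bisimulation and let $g$ be a bounded Borel function that is constant on $R$-classes. If $s\,R\,s'$, every member of $\tau_A(s)$ has the same $g$-integral as a convex combination of $\tau_A(s')$, and conversely. Hence $B_Ag(s)=B_Ag(s')$. All observables are therefore constant on $R$-classes, and $\mu\,R\,\nu$ implies $\mu\sim\nu$. ∎

**Proof of Lemma 2.** Preimages of Borel sets are Borel unions of classes of $\ker h$. Conversely, let $Y$ be a Borel union of classes. The images of $Y$ and of its complement are disjoint analytic sets. By Lusin's separation theorem [21, Theorem 14.7], disjoint analytic sets are separated by a Borel set, so $Y$ is the preimage of a Borel set. This proves the equivalence. It follows that the kernel of an abstraction is a combined bisimulation, and the kernel of a strong abstraction is a strong bisimulation. ∎

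## B Proofs from Section 3

**Proof of Lemma 3.** The machine has counters $n_1,n_2$ and instructions for increment, decrement, zero test and halting. We may assume that it decrements only positive counters.

Two registers are called $o,o'$. The other five play the roles $\underline x_1,\overline x_1,\underline x_2,\overline x_2$ and $x$ (a spare), and the current assignment of roles is part of the line name. To *assume* a test means to conjoin it with the rest of the program.

- *Start.* Pick all registers. Assume $o'>o$, and assume $o>\underline x_i$ and $\overline x_i>o$ for $i=1,2$.
- *Increment $n_i$.* Pick $x$, assume $\underline x_i+o'>x+o$, and exchange the roles of $x$ and $\underline x_i$. Then pick $x$, assume $x+o>\overline x_i+o'$, and exchange the roles of $x$ and $\overline x_i$.
- *Decrement $n_i$.* Do the same with $o$ and $o'$ interchanged.
- *Test $n_i$.* Either assume $o'>\overline x_i$ and take the zero branch, or assume $\underline x_i>o$ and take the nonzero branch.
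- *Halt.* Test $o'>o$.

Follow the continuations in an accepting tree. The assumptions maintain the invariant
$$\underline x_i<o+n_i\,(o'-o)<\overline x_i .$$
So the zero branch is taken only if $n_i<1$, and the nonzero branch only if $n_i>0$. The tree therefore follows the computation of the machine. As the tree is finite, the machine halts.

Conversely, suppose the machine halts after $N$ steps. Take $o=0$, $o'=1$ and $0<\eta<1/(N+1)$. After $j$ updates of counter $i$, use the bounds $n_i\mp(j+1)\eta$. All assumptions along the computation then hold. The remaining claims are clear from the construction. ∎

**Proof of Lemma 4.** We define an abstraction $h$. Membership of a clock valuation in $W_k$ refers to its register part.

*Probe states.* Call a state $((k,U,\Phi),\xi)$ *proper* if the values of the clocks in $U$ are positive and distinct. Map it to $(k,U,\xi|_U,b)$. Here $b=1$ if $\Phi=\top$ or some $(w,c)\in\Phi$ has $c\in U$ and $\xi(w)\le\xi(c)$. Otherwise $b=0$.

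If $U=\emptyset$, the state has a $\checkmark$-edge to $\mathit{stop}$ when $b=1$, and no edge when $b=0$. We map all states in $\mathit{stop}$ to a single point.

If $U\ne\emptyset$, let $c\in U$ have the least value $\delta$. All available edges have label $(a,\delta)$ and lead to single proper states. Their images are $(k,U\setminus\{c\},(\xi-\delta)|_{U\setminus\{c\}},b')$ for some $b'$. The edge that replaces $\Phi$ by $\emptyset$ always gives $b'=0$. If $b=0$, no available edge gives $b'=1$. If $b=1$, one does: the edge to $\top$ when a pair $(w,c)$ witnesses $b=1$, and the edge that keeps $\Phi$ otherwise. So the image of a proper probe state determines its label and the set of images of its successors.

*Main and coin states.* Call such a state proper if all clock values are positive and distinct. For a main location $p=k^\pm$, put $p_\xi=k^-$ if $\xi\notin W_k$, and $p_\xi=p$ otherwise. On proper states define
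$$h(p,\xi)=(p_\xi,\xi),\qquad h([p,p'],\xi)=([p_\xi,p'_\xi],\xi).$$
Let $h$ be the identity on all remaining states. It is Borel because the sets $W_k$ are open.

If the register values of $\xi$ are positive and distinct, then
$$h_*\langle p,\xi\rangle=h_*\langle p_\xi,\xi\rangle,\qquad h_*\langle[p,p'],\xi\rangle=h_*\langle[p_\xi,p'_\xi],\xi\rangle. \tag{1}$$
Indeed, both sides sample the same clocks, and the result is almost surely proper. Sampling does not affect the relevant memberships, because $W_k$ does not depend on the registers picked at line $k$.

It remains to compare each proper main or coin state $s$ with the state $h(s)$.

For a coin state, both have the same first expiring clock. If it is a register, both go to $\mathit{stop}$. Otherwise the registers of $\xi-\delta$ are positive and distinct. Translation invariance gives $p_{\xi-\delta}=p_\xi$ and $p'_{\xi-\delta}=p'_\xi$, so (1) applies.

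For a main state, we must compare $(k^+,\xi)$ and $(k^-,\xi)$ with $\xi\notin W_k$.

- For a pick-line, $\xi\notin W_m$. For an or-line, $\xi\notin W_l\cup W_m$. In both cases (1) identifies the two successors.
- For an and-line, suppose $\xi\notin W_l$; the other case is symmetric. Then (1) identifies $[l^+,m^+]$ with $[l^-,m^+]$, and $[l^-,m^-]$ with $[l^+,m^-]$.
- For an order test, $\xi(d)>\xi(c)$, so both successors have $b=0$.
- For a sum test, the images of all successors are concentrated on the two points $(k,U_k,\xi|_{U_k},b)$. The three probes give $b=1$ the probabilities
$$1-\mathrm e^{-\xi(c_1)-\xi(c_2)},\qquad 1-\mathrm e^{-\xi(c_3)-\xi(c_4)},\qquad 0 .$$
Since the test fails, the first lies between the other two. So the convex hulls agree.

Thus $h$ is an abstraction, and a strong one if there are no sum tests. If $W_{k_0}=\emptyset$, then $\langle k_0^+,0\rangle$ and $\langle k_0^-,0\rangle$ have the same image. Lemma 2 finishes the proof. ∎

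**Proof of Lemma 5.** Let $\xi$ range over register valuations with positive, distinct values. For a main or coin location $q$, put $v_n(q,\xi)=\int V_n\,d\langle q,\xi\rangle$. This is well defined because $y,z$ are sampled on entry. Define
$$Kf(\xi)=\int_0^{\min_c\xi(c)}\mathrm e^{-2t}f(\xi-t)\,dt .$$
The race at a coin gives
$$v_{n+1}([p,p'],\cdot)=Kv_n(p,\cdot)+Kv_n(p',\cdot).$$
At a proper probe state, $V_n=b$ if $n>|U|$, and $V_n=0$ otherwise.

Let $g^n_k=v_n(k^+,\cdot)-v_n(k^-,\cdot)$. We show $g_k^n\ge0$ by induction on $n$. The function is $0$ for $n\le1$, and otherwise has the following form.

- For a pick-line, $g_k^{n+1}(\xi)$ is the expectation of $g^n_m$ after resampling $X$.
- For an or-line, $g_k^{n+2}=Kg_l^n+Kg_m^n$.
- For an and-line, $g_k^{n+2}=\min(Kg_l^n,Kg_m^n)$. Here we use that, for $\alpha^+\ge\alpha^-$ and $\beta^+\ge\beta^-$,
$$\max(\alpha^++\beta^+,\alpha^-+\beta^-)-\max(\alpha^++\beta^-,\alpha^-+\beta^+)=\min(\alpha^+-\alpha^-,\beta^+-\beta^-).$$
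- For a test, $g_k^n=0$ when $n\le|U_k|+1$. For larger $n$, it is the indicator of $\xi(c)>\xi(d)$ for an order test, and $\max\big(0,\mathrm e^{-\xi(c_3)-\xi(c_4)}-\mathrm e^{-\xi(c_1)-\xi(c_2)}\big)$ for a sum test.

The $V_n$ increase and are bounded by $1$. So the limits $g_k=\lim_n g^n_k$ exist, are nonnegative, and satisfy the same equations.

Let $W_k^j$ be the set of valuations that have an accepting tree from $k$ of height at most $j$ with only positive register values. These sets are open. We claim that $g_k(\xi)>0$ for every $\xi\in W_k^j$ with distinct values, by induction on $j$.

For tests this is explicit. For a pick-line, the resampled valuation lies in $W_m^{j-1}$ with positive probability, and its values are almost surely distinct. For an or-line or an and-line, observe that $\xi\in W_m^{j-1}$ implies $\xi-t\in W_m^{j-1}$ for all small $t$. Hence $Kg_m(\xi)>0$, and likewise for $l$. The claim follows.

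If the program accepts, adding a large constant to all values of an accepting tree makes them positive. Since $k_0$ picks all registers, $g_{k_0}$ is the constant $\mathrm{val}(k_0^+)-\mathrm{val}(k_0^-)$. By the claim it is positive. ∎

**Proof of Theorem 2.** Give all clocks the distribution $F$. Replace the edges of each coin $[p,p']$ by two immediate edges, one with a new action $a_1$ to $p$ and one with a new action $a_2$ to $p'$. Now no time passes before a probe is entered.

Let $H(t)=-\ln F((t,\infty))$. This function is nondecreasing. Since $F$ is atomless, it maps a sample of $F$ to an exponential variable of rate $1$. Evaluate the program on the valuation $H\circ\xi$, and call a main or coin state proper if its $H$-values are finite, positive and distinct. The actual values are then positive, distinct and in the same order. A fresh clock exceeds $\xi(c)$ with probability $\mathrm e^{-H(\xi(c))}$.

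The proof of Lemma 4 therefore applies with $H\circ\xi$ in place of $\xi$ in all tests and probabilities. At a coin the valuation is unchanged, so (1) applies directly to each of the two edges.

For Lemma 5, use the observables
$$V_{n+1}=B_\checkmark1+B_aV_n+\tfrac12B_{a_1}V_n+\tfrac12B_{a_2}V_n .$$
They still increase and lie in $[0,1]$, and the proof applies with $Kf=f/2$. So non-halting gives $k_0^+\approx k_0^-$, whereas halting gives an observable $V_n$ that separates the two locations. The theorem follows from Lemma 1. ∎

**Proof of Theorem 3.** Hardness is Theorem 1. We show that $p\not\sim q$ is semi-decidable.

Let $\lambda_{q,X}$ be the distribution in location $q$ under which the clocks of $X$ are freshly sampled and the others are $0$. Let $\lambda=\sum_{q,X}\lambda_{q,X}$, and take norms in $L^1(\lambda)$. Under $\lambda_{q,X}$, the idling time is a stopping time of the process of expirations, and the available edges are determined at that time. By memorylessness, the clocks still running are again independent exponentials. Hence the image of $\lambda_{q,X}$ under an edge, restricted to the states where that edge is available, is at most $\lambda$. It follows that
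$$\|B_Ag-B_Ag'\|\le|E|\,2^{|C|}\,\|g-g'\| . \tag{2}$$

Call a label set *rational* if it is a finite union of sets $\{a\}\times I$, where $I$ is an interval with rational or infinite endpoints. Call an observable rational if it is built from such sets and rational coefficients. The functions $B_Ag$ and $B_{A'}g$ differ only on $S_{A\triangle A'}$. The measure $\lambda(S_{A\triangle A'})$ is bounded by a fixed finite measure of $A\triangle A'$, and the rational label sets form an algebra generating the Borel sets. Together with (2), this shows by induction that every observable is an $L^1$-limit of rational ones. Initial distributions are summands of $\lambda$. So, by Lemma 1, $p\not\sim q$ iff some rational observable has different integrals at $p$ and $q$.

These integrals are computable reals. Let $g$ be a step function on rational boxes, with rational values, and let $A$ be rational. Then $B_Ag$ takes computable constant values on the pieces of a computable finite partition defined by rational linear inequalities. It can therefore be effectively approximated in $L^1(\lambda)$ by step functions. By (2) and induction, so can every rational observable. It remains to enumerate rational observables and precisions until a difference is certified. ∎

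## C Proofs from Section 4

Distinct monomials are linearly independent over $\mathbb R$, and a nonzero real analytic function on $\mathbb R^n$ vanishes only on a null set. Collecting the monomials in $w$ therefore gives the following fact.

> **(G)** If $t$ is generic and an expolynomial $f(t,w)$ vanishes for all $w$ in a set of positive measure, then $f=0$.

There are countably many expolynomials, so $(t,w)$ is then generic for almost all $w$. Subtuples and permutations of a generic tuple are generic, and so is $(t_j-t_i)_{j\ne i}$. Hence the Borel set $G$ of generic states carries all initial distributions and all successors of states in $G$.

A *cell over* $u\in\Delta_n$ is a nonempty set of values of $\pi$ specified as follows. We fix the colour. Each visible coordinate is either *pinned* to a given $u_i$, or is *free* within a given gap, that is, a component of $(0,\infty)\setminus\{u_1,\dots,u_n\}$. A cell is an open convex set in its free coordinates. Densities on a cell refer to Lebesgue measure in these coordinates; if there are none, the density is the mass of the single point.

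**Proof of Lemma 6.** We compute the density of $M_\varepsilon(t)$ on a cell over $u$. In a completion of $\varepsilon$, the visible retained clocks give pinned coordinates. The visible sampled clocks almost surely give free ones. Whether the completion contributes to the cell depends only on the specification of the cell.

If it does, its contribution is the product of the densities of the sampled clocks, integrated over the hidden sampled clocks subject to the order of the completion. This is an iterated integral whose limits are $0$, $\infty$ or variables. At each integration, every term has a negative exponent in the integration variable. It therefore has an expolynomial antiderivative that vanishes at infinity.

So on each cell the density is an expolynomial in $u$ and the free coordinates, given by one formula for all $u$. The same holds for $M_{\varepsilon'}(t')$. By (G), equality at one generic $u$ is equivalent to equality of these formulas, which gives equality for all $u$.

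There are $|\mathcal S|^{O(|C|)}$ cells and completions. Each product of densities has $|\mathcal S|^{O(|C|)}$ terms. Each of at most $|C|$ integrations replaces a term by polynomially many terms and increases its bit length by a polynomial amount. This gives the time bound. ∎

**Proof of Lemma 7.** (1) Suppose $c_i$ is visible in some completion. Then $M_\varepsilon(t)$ gives positive probability to the event that the number $t_i$ is a visible value. This event is null for every entry distribution whose retained values do not include $t_i$. So changing $t_i$ changes the measure.

(2) Suppose $t_i$ does not occur in $t'_{J(\varepsilon')}$. We show that $c_i\notin J(\varepsilon)$, using only that $t$ is generic. After a small change of the coordinates of $t'$ outside $J(\varepsilon')$, we may assume that $t_i$ does not occur in $t'$ at all. By the argument for (1), $c_i$ is then hidden in every completion of $\varepsilon$.

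*The density formulas do not change at $t_i$.* Let $\hat t$ be $t$ without $t_i$, and let $D$ be a cell over $\hat t$. Suppose $n$ free coordinates of $D$ lie in the gap containing $t_i$. Up to walls of $M_\varepsilon(t)$-measure zero, $D$ splits into cells $D_0,\dots,D_n$ over $t$, where $D_j$ has exactly $j$ of these coordinates below $t_i$. Let $f_j(t,w)$ be the density formula on $D_j$.

For $1\le j\le n$, choose a point of $D$ on the common wall of $D_{j-1}$ and $D_j$ such that no free coordinate occurs in $t'$. This is possible because $t_i$ does not occur in $t'$. Consider a small neighbourhood of this point in $D$. If all pinned values of $D$ occur in $t'$, the neighbourhood is an open subset of one cell over $t'$. Otherwise it is null for $M_{\varepsilon'}(t')$. In either case, the density of $M_{\varepsilon'}(t')$ there is the restriction of a function of $w$ that is analytic everywhere.

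Since $M_\varepsilon(t)=M_{\varepsilon'}(t')$, both $f_{j-1}(t,\cdot)$ and $f_j(t,\cdot)$ agree with this function on nonempty open sets. So they are equal, and (G) gives $f_{j-1}=f_j$ as expolynomials. Consequently, for *every* $u\in\Delta_m$, the density of $M_\varepsilon(u)$ on each cell over $\hat u$ is a single analytic function.

*The measure does not depend on coordinate $i$.* Let $u,\tilde u\in\Delta_m$ differ only in coordinate $i$, and let $I$ be the closed interval between $u_i$ and $\tilde u_i$. Use the same sampled values in $\varepsilon\langle u\rangle$ and $\varepsilon\langle\tilde u\rangle$. Moving $c_i$ from $u_i$ to $\tilde u_i$ swaps it successively with the sampled clocks whose values lie in $I$, and $c_i$ is hidden throughout.

If no visible value lies in $I$ at the start, coherence shows that each swap preserves the colour and the visible clocks. The image under $\pi$ is then unchanged. The same holds for the reverse movement. Hence $M_\varepsilon(u)$ and $M_\varepsilon(\tilde u)$ coincide on the set of points with no coordinate in $I$.

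As $I$ is a compact subset of a gap of $\hat u$, this set meets every cell over $\hat u$ in a nonempty open set. By analyticity, the two densities agree on the whole cell. Thus $M_\varepsilon(u)=M_\varepsilon(\tilde u)$, and $c_i\notin J(\varepsilon)$.

*Conclusion.* Every value in $t_{J(\varepsilon)}$ occurs in $t'_{J(\varepsilon')}$. By symmetry, the two tuples are equal. Now choose the coordinates of $t'$ outside $J(\varepsilon')$ anew, so that together with $t$ they form a generic tuple. Lemma 6, applied to this merged tuple, gives $N_\varepsilon=N_{\varepsilon'}$. ∎

**Proof of Lemma 8.** Call $\{(\ell,\pi_*\mu):\mu\in\tau_\ell(s)\}$ the *signature* of $s=(q,\xi)$. It can be read off $\pi'(s)$. Indeed, $\pi'(s)$ gives the idling time $\delta$, and an available edge $e$ contributes its action and the measure $N_{\varepsilon_e}(\xi|_{J(\varepsilon_e)}-\delta)$.

Conversely, let two generic states have the same signature. If it is empty, they have the same image under $\pi'$. Otherwise they have the same idling time $\delta$. The retained values are generic, so by Lemma 7(2) each measure in the signature determines $N_{\varepsilon_e}$ and the values of the clocks in $J(\varepsilon_e)$. The two states therefore have the same visible values under $\pi'$, and hence the same colour.

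For coherence, let $r,r'$ differ by swapping neighbours $c,d$. Assume that under $\pi'$ the clock $c$ is hidden in both and $d$ is hidden in $r$. Choose generic states $s\in r$ and $s'\in r'$ that differ only in $c$. It suffices to show that their signatures agree. Then $\pi'(s)=\pi'(s')$, and since $c$ is hidden and all other values are the same, the visible clocks agree too.

Let $I$ be the closed interval between the two values of $c$. It contains the value of $d$ and that of no further clock. The enabling time of an edge either lies in $I$ for both states or is the same for both. The idling time of $s$ is not in $I$, since a trigger is visible. So $s$ and $s'$ have the same idling time $\delta$ and the same available edges. Fix one of these edges, with entries $\varepsilon$ from $r$ and $\varepsilon'$ from $r'$.

- If $c$ is not retained, the successor distributions are equal.
- If $c$ is retained and $d$ is not, then $\varepsilon=\varepsilon'$ and $c\notin J(\varepsilon)$. The images under $\pi$ are equal.
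- Suppose both are retained. Then $c\notin J(\varepsilon)\cup J(\varepsilon')$ and $d\notin J(\varepsilon)$. By Lemma 7(1), under $\pi$ the clock $c$ is hidden in all completions of both entries, and $d$ is hidden in all completions of $\varepsilon$. Use the same sampled values on both sides. By coherence of $\pi$, the successors have the same image unless a sampled value falls in $I-\delta$. The probability of this event bounds the total variation distance of the two image measures. Now let both values of $c$ approach that of $d$. Neither measure changes, and the bound tends to $0$. So the measures are equal. ∎

**Proof of Lemma 9.** Let $\pi_0,\pi_1,\dots$ be the successive views. They are coherent by Lemma 8. On all of $S$, let $\beta_0$ be constant and put
$$\beta_{n+1}(s)=\{(\ell,(\beta_n)_*\mu):\mu\in\tau_\ell(s)\}.$$
These are Borel maps into standard Borel spaces, since such spaces are closed under taking products, spaces of probability measures and spaces of finite subsets.

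By Lemma 2, whether two measures have the same image under a Borel map depends only on its kernel, and equality of images passes to coarser kernels. Induction on $n$ thus gives three facts:

1. $\ker\beta_{n+1}\subseteq\ker\beta_n$.
2. Every strong bisimulation is contained in $\ker\beta_n$.
3. On $G$, the maps $\beta_n$ and $\pi_n$ have the same kernel. This uses Lemma 8 and the fact that $G$ carries the successors of its states.

By (1) and (3), a clock hidden under $\pi_{n+1}$ is hidden under $\pi_n$, as one sees by changing its value generically within the region. Also, two regions of the same $\pi_{n+1}$-colour contain generic states with the same visible values, so they have the same $\pi_n$-colour. Every round except the last therefore reveals a clock in some region or splits a colour. This happens at most $\rho|C|+\rho-1$ times.

Let $\pi_n$ be the final view. If $p\simeq q$, then by (2) the initial distributions have the same image under $\beta_n$, and by (3) under $\pi_n$.

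Conversely, let $h$ be $\pi_n$ on $G$ and the identity elsewhere. Since $\pi_n$ and $\pi_{n+1}$ have the same kernel, Lemma 8 shows that $h$ is a strong abstraction. If the algorithm answers yes, the initial distributions have the same image under $h$, and $p\simeq q$ by Lemma 2. ∎
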